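# A short, self-contained proof of Mantel's theorem for random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Butterfield, Hu and Lenz proved that, for $p>K\log n/n$, with high probability every maximum $F_5$-free subhypergraph of $G^3(n,p)$ is tripartite. We give a short proof whose only external tools are the inequalities of Chernoff, Harris and Janson. It works without change for all $p\ge K\sqrt{\log n}/n$, where $K$ is any constant greater than $\sqrt{18}$.

## 1. Introduction

The *generalized triangle* $F_5$ is the 3-graph with edges $123,124,345$. Frankl and Füredi [7], following Bollobás [4], proved that the largest $F_5$-free 3-graph on $n$ vertices is tripartite when $n$ is large. Let $G^3(n,p)$ be the random 3-graph that contains each triple of $[n]$ independently with probability $p$. We write "w.h.p." for "with probability tending to 1 as $n\to\infty$".

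**Theorem 1.** *Fix $K>\sqrt{18}$. If $K\sqrt{\log n}/n\le p\le 1$, then w.h.p. every maximum $F_5$-free subhypergraph of $G^3(n,p)$ is tripartite.*

### Previous results

DeMarco and Kahn [5] proved the analogue for triangles in random graphs. Balogh, Butterfield, Hu and Lenz [2] proved the conclusion of Theorem 1 for $p>K\log n/n$ with $K$ large, and sketched why it fails at $p=0.1\sqrt{\log n}/n$. Araujo, Balogh and Luo [1] reached $p>K\sqrt{\log n}/n$ for an unspecified large $K$. This is the best previous result that I know of. Hoshen [8] recently found the sharp threshold in the corresponding problem for the Fano plane.

The proofs in [1] and [2] have the same three parts:

1. Samotij's sparse stability theorem [13], which rests on a transference theorem, the hypergraph removal lemma and the Keevash–Mubayi stability theorem [11].
2. A three-round exposure argument, adapted from [5], for the exceptional pairs of vertices that have a small common link across a partition.
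3. A count of missing edges for the other pairs, split into cases by vertex type and degree range.

### What is new

The main simplification is Lemma 3. It applies Harris's inequality to the partition that is best *after* conflicting edges have been deleted, rather than to a maximum cut. All pairs are then treated alike, so there are no exceptional pairs and no exposure argument. One double count replaces the analysis of degree ranges.

We also prove the required stability statement directly, in Section 4, with no transference, container or removal theorem. A reader willing to quote [13], as the earlier proofs do, can skip that section.

The explicit constant $\sqrt{18}$ is a by-product and appears to be new. I do not prove that it is optimal.

### Borrowed ideas

The plan of proving stability and then cleaning up is that of [2]. So are the graph $J$, the vertex-moving argument and the configurations counted in Section 5. Lemma 2(c) is close to a lemma of [1].

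Taking a union bound over graphs of maximum degree $O(1/p)$, instead of over partitions, is due to DeMarco and Kahn [5]. Harris's inequality is applied to maximum cuts in [6, 9], together with a theory of rigidity that we do not need.

Section 4 uses the fingerprint idea of the container method [3, 14]. Lemma 5 is a variant of the theorems of [4, 11], and its weighted count is in the spirit of Liu [12].

## 2. Preliminaries

We identify graphs and 3-graphs on $V=[n]$ with their edge sets. Throughout,
$$G=G^3(n,p),\qquad d=pn\to\infty,\qquad \eta=d^{-1/3}\to0,\qquad N(xy)=\{z:xyz\in G\}.$$
All $o(\cdot)$ and $O(\cdot)$ estimates are uniform over the vertices, sets and subhypergraphs involved, and $n$ is large.

A *partition* is an ordered partition $\pi=(V_1,V_2,V_3)$ of $V$, with empty parts allowed. Let $E_\pi$ be the set of *crossing* triples, those with one vertex in each part. For a 3-graph $H$, put $H_\pi=H\cap E_\pi$. Let
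$$t=\max_\pi|G_\pi|.$$
Tripartite 3-graphs are $F_5$-free, so a maximum $F_5$-free subhypergraph of $G$ has at least $t$ edges.

We use three standard inequalities; see [10, Chapter 2].

- **Chernoff.** If $Y$ is a sum of independent indicators and $\mathbb EY\le m$, then $\mathbb P(|Y-\mathbb EY|>\eta m)\le 2e^{-\eta^2m/3}$.
- **Harris.** For a random set whose elements are chosen independently, an increasing event $\mathcal A$ and a decreasing event $\mathcal B$ satisfy $\mathbb P(\mathcal A\cap\mathcal B)\le\mathbb P(\mathcal A)\mathbb P(\mathcal B)$.
- **Janson.** Take a graph with $m$ edges and maximum degree at most $k$, so that at most $(k-1)m$ unordered pairs of edges intersect. Keep each vertex independently with probability $q$. The probability that no edge survives is at most $\exp(-q^2m+q^3(k-1)m)$.

**Lemma 2.** *W.h.p. the following hold.*

*(a) Every pair $xy$ has $|N(xy)|=o(d^2)$.*

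*(b) For every vertex $v$ and all $U,W\subseteq V$, the set $P$ of triples $vxy$ with $x\in U$ and $y\in W$ satisfies $|G\cap P|=p|P|+o(nd)$.*

*(c) For every vertex $v$ and every $U\subseteq V\setminus\{v\}$, all but $o(nd)$ of the edges $vxy\in G$ with $x,y\notin U$ satisfy $\big||N(xy)\cap U|-p|U|\big|\le\eta d$.*

*Proof.* (a) Let $s=\lceil d^2/\sqrt{\log d}\,\rceil$. Since $d^2\ge\log n$,
$$\mathbb P(|N(xy)|\ge s)\le(ed/s)^s=e^{-(1+o(1))d^2\sqrt{\log d}}=o(n^{-2}).$$

(b) Apply Chernoff's inequality with $m=nd$. Each of the $n4^n$ choices of $(v,U,W)$ fails with probability at most $2e^{-d^{1/3}n/3}$.

(c) Fix $v$ and $U$. For each pair $xy$ disjoint from $U\cup\{v\}$, consider the event that $vxy\in G$ and the inequality fails. These events depend on disjoint sets of triples, so they are independent. By Chebyshev's inequality, each has probability at most $p\cdot d/(\eta d)^2=\eta p$. By Chernoff's inequality, more than $2\eta nd$ of them occur with probability at most $2e^{-d^{1/3}n/3}$. There are at most $n2^n$ choices of $(v,U)$. ∎

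By (b), every vertex of $G$ has degree at most $nd$. Summing (b) over $v\in V_1$ gives
$$|G_\pi|=p|V_1||V_2||V_3|+o(pn^3)\ \text{ for every }\pi,\qquad\text{so}\qquad t=\left(\tfrac1{27}+o(1)\right)pn^3. \tag{1}$$

## 3. The key lemma

Since $K^2>18$, we can fix $\gamma\in(0,1)$ and then $c>0$ so small that
$$\lambda:=\frac{(1-\gamma)^5}{9}-c\log\frac1\gamma>\frac2{K^2}.$$
Put $k=\lceil\gamma/p\rceil$. Call a partition *balanced* if each part has at least $(1-\gamma)n/3$ vertices. For a graph $R$, an *$R$-conflict* is a pair of triples $\{xuv,yuv\}$ with $xy\in R$.

**Lemma 3.** *W.h.p. the following holds for every balanced partition $\pi$ and every graph $R$ on $V_1$ with maximum degree at most $k$. Every subset of $G_\pi$ containing no $R$-conflict has size at most $t-cd^2|R|$.*

*Proof.* The case $R=\emptyset$ is trivial. Fix a nonempty graph $R$ with maximum degree at most $k$, and put $s=cd^2|R|$. Let $\mathcal P$ be the set of balanced partitions whose first part contains all edges of $R$. We may assume that $\mathcal P\ne\emptyset$, and we fix a linear order on it.

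For $\pi\in\mathcal P$, let $f(\pi)$ be the largest size of a conflict-free subset of $G_\pi$. Then $\tau(\pi)=|G_\pi|-f(\pi)$ is the least number of deletions that make $G_\pi$ conflict-free. Let $\pi^*$ be the first maximizer of $f$. For all $\pi\in\mathcal P$,
$$f(\pi)\le f(\pi^*)\le t-\tau(\pi^*).$$
It therefore suffices to prove
$$\mathbb P(\tau(\pi^*)\le s)\le e^{-\lambda d^2|R|}, \tag{2}$$
because the sum of these bounds over all $R$ is at most $\sum_{r\ge1}n^{2r}n^{-\lambda K^2r}=o(1)$.

Let $\Gamma$ be the graph whose vertices are all triples of $V$ and whose edges are the $R$-conflicts. For $\pi\in\mathcal P$, a triple in conflict with a crossing triple is itself crossing. So $E_\pi$ is a union of components of $\Gamma$. Moreover, $\Gamma[E_\pi]$ consists of $|V_2||V_3|$ disjoint copies of the graph $(V_1,R)$.

*A fixed partition.* Fix $\pi\in\mathcal P$. Delete each edge of $G$ independently with probability $\gamma$. The result is distributed as $G^3(n,q)$ with $q=(1-\gamma)p$. Given any $G$ with $\tau(\pi)\le s$, the deletions destroy all conflicts in $G_\pi$ with probability at least $\gamma^s$. Since $(k-1)q\le\gamma$, Janson's inequality for $\Gamma[E_\pi]$ gives
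$$\mathbb P(\tau(\pi)\le s)\le\gamma^{-s}\exp\big(-(1-\gamma)q^2|R||V_2||V_3|\big)\le e^{-\lambda d^2|R|}. \tag{3}$$

*The random partition $\pi^*$.* Write $\alpha$ for the independence number. For every $\sigma\in\mathcal P$,
$$f(\sigma)=\sum_Q\alpha(\Gamma[Q\cap G]),$$
where $Q$ runs over the components of $\Gamma$ contained in $E_\sigma$. Adding a triple $e\in E_\pi$ to $G$ changes only the term of the component containing $e$, and increases it by some $\delta\ge0$. Thus $f(\pi)$ increases by $\delta$, while every other $f(\sigma)$ increases by $\delta$ or by $0$. If $\pi$ was the first maximizer, it remains so.

Hence, with $G\setminus E_\pi$ fixed, the event $\{\pi^*=\pi\}$ is increasing in $G_\pi$. The event $\{\tau(\pi)\le s\}$ is decreasing and depends only on $G_\pi$. Apply Harris's inequality conditionally on $G\setminus E_\pi$, and average:
$$\mathbb P(\pi^*=\pi,\ \tau(\pi)\le s)\le\mathbb P(\pi^*=\pi)\,\mathbb P(\tau(\pi)\le s).$$
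Summing over $\pi\in\mathcal P$ and using (3) proves (2). ∎

## 4. Stability

**Proposition 4.** *W.h.p. every $F_5$-free $H\subseteq G$ with $|H|\ge t$ has a partition $\pi$ with $|H\setminus E_\pi|=o(pn^3)$.*

This is a case of [13, Theorem 1.8]. We derive it from two deterministic lemmas.

For a graph $S$ on $V$, put
$$A(xy,z)=\big(N_S(x)\cap N_S(y)\big)\setminus N_S(z).$$
Call a 3-graph $T$ *$S$-thin* if its edges are triangles of $S$ and
$$\deg_T(xy)\le|A(xy,z)|$$
for every labelling $xyz$ of every edge of $T$. Here $\deg_T(xy)$ is the number of edges of $T$ containing $xy$.

**Lemma 5.** *If $T$ is nonempty and $S$-thin, then $m:=n^3/27-|T|\ge0$, and some partition $\pi$ has $|T\setminus E_\pi|\le4n^3m/|T|$.*

*Proof.* For $e=xyz\in T$, the sets $A_x=A(yz,x)$, $A_y=A(xz,y)$ and $A_z=A(xy,z)$ are disjoint. Their union consists of the vertices with exactly two $S$-neighbours in $e$. Let $u=u(e)\le n$ be its size.

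Give each ordering $(x,y,z)$ of each edge of $T$ the weight $1/(\deg_S(x)\deg_T(xy))$. Summing over $z$, then $y$, then $x$ shows that the total weight is at most $n$.

For $v\in e$ we have $\deg_S(v)\le n-|A_v|$. By thinness and the AM–GM inequality, the six orderings of $e$ have total weight at least
$$6\prod_{v\in e}\big(|A_v|(n-|A_v|)\big)^{-1/3}\ \ge\ \frac{6}{\frac u3\left(n-\frac u3\right)}\ \ge\ \frac{54}{n(n+u)}\ \ge\ \frac{27}{n^2}\Big(1+\frac{n-u}{2n}\Big).$$
The last two inequalities are both equivalent to $(n-u)^2\ge0$. Summing over $e$ gives
$$\sum_{e\in T}(n-u(e))\le2nm.$$
In particular, $m\ge0$.

Let $g(w)$ be the number of $e\in T$ with $|e\cap N_S(w)|\ne2$. Then $\sum_wg(w)=\sum_e(n-u(e))\le2nm$. Each vertex lies in at most $n^2$ triples. By averaging, some $e=xyz\in T$ therefore satisfies
$$n^2(n-u(e))+g(x)+g(y)+g(z)\le4n^3m/|T|.$$
Extend the sets $A_x,A_y,A_z$ of this edge to a partition $\pi$, and let $U$ be their union. At most $n^2(n-u(e))$ triples are not contained in $U$. An edge of $T$ inside $U$ that is not counted by $g(x)$ has exactly one vertex in $U\setminus N_S(x)=A_x$. The same holds for $y$ and $z$. So all but $g(x)+g(y)+g(z)$ of the edges inside $U$ are crossing. ∎

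**Lemma 6.** *To each graph $S$ and 3-graph $F$ on $V$ one can assign an $S$-thin 3-graph $T(S,F)$ so that the following holds. For every $F_5$-free $H$ there are a graph $S$ and a set $F\subseteq H$ with $|F|\le n^2$ and $|H\setminus T(S,F)|\le n^2$.*

*Proof.* For each pair $xy$, let $C(xy)$ be a smallest set among the sets $A(xy,z)$ with $xyz\in F$. Break ties by a fixed rule, and put $C(xy)=\emptyset$ if there is no such $z$. Let $T(S,F)$ consist of the triples that satisfy
$$z\in C(xy)\quad\text{and}\quad|C(xy)|\le|A(xy,z)| \tag{4}$$
under every labelling $xyz$. These triples are triangles of $S$, and at most $|C(xy)|$ of them contain $xy$. So $T(S,F)$ is $S$-thin.

Given $H$, let $S$ be the graph of pairs lying in at least three edges of $H$. Let $H'$ be the set of edges of $H$ that are triangles of $S$. Then $|H\setminus H'|\le2\binom n2\le n^2$. We claim that
$$xyz,\ xyw\in H'\quad\Longrightarrow\quad z\in A(xy,w). \tag{5}$$
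Otherwise $zw\in S$, so $H$ has an edge $zwv$ with $v\notin\{x,y\}$. Then $xyz,xyw,zwv$ form an $F_5$.

For each pair $xy$ covered by $H'$, put into $F$ one edge $xyw\in H'$ that minimizes $|A(xy,w)|$. Then $|F|\le n^2$. Every edge of $H'$ satisfies the first condition of (4) by (5), and the second by minimality. Thus $H'\subseteq T(S,F)$. ∎

*Proof of Proposition 4.* Fix $S$, $\pi$ and $F$ with $|F|\le n^2$, and let $P=T(S,F)\setminus(E_\pi\cup F)$. Since $P$ and $F$ are disjoint, Chernoff's inequality gives
$$\mathbb P\big(F\subseteq G\text{ and }|G\cap P|>p|P|+\eta pn^3\big)\le2p^{|F|}e^{-d^{1/3}n^2/3}.$$
There are at most $2^{n^2}3^n$ choices of $(S,\pi)$, and
$$\sum_{|F|\le n^2}p^{|F|}\le d^{n^2}\sum_Fn^{-|F|}=d^{n^2}(1+1/n)^{\binom n3}\le(ed)^{n^2}.$$
As $d^{1/3}/\log d\to\infty$, w.h.p. none of these events occurs. Assume this and (1).

Given $H$, take $T=T(S,F)$ from Lemma 6. Since $F\subseteq G$, every partition $\pi$ satisfies
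$$|H\setminus E_\pi|\le p|T\setminus E_\pi|+\eta pn^3+2n^2=p|T\setminus E_\pi|+o(pn^3). \tag{6}$$
For $\pi=(V,\emptyset,\emptyset)$, this and (1) give $|T|\ge n^3/27-o(n^3)$. Lemma 5 then provides a partition $\pi$ with $|T\setminus E_\pi|=o(n^3)$. Applying (6) to this partition finishes the proof. ∎

## 5. Proof of Theorem 1

Assume that $G$ satisfies the conclusions of Lemma 2, Lemma 3 and Proposition 4. The rest of the argument is deterministic.

Let $H$ be a maximum $F_5$-free subhypergraph of $G$. Choose $\pi=(V_1,V_2,V_3)$ to maximize $|H_\pi|$, and put $b=|H\setminus E_\pi|$. Suppose for a contradiction that $b>0$. Since $|H|\ge t$, Proposition 4 gives
$$|G_\pi\setminus H|\le t-|H_\pi|\le b=o(pn^3). \tag{7}$$
By (1) and (7), $|V_1||V_2||V_3|=(1/27-o(1))n^3$. So each part has size $(1/3+o(1))n$, and $\pi$ is balanced.

We show that only $o(b)$ edges of $H$ have at least two vertices in $V_1$. By symmetry the same holds for $V_2$ and $V_3$. This gives $b=o(b)$, a contradiction.

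Let $J$ be the graph of pairs in $V_1$ that lie in an edge of $H$. Then
$$\text{for each }xy\in J,\text{ only }o(d^2)\text{ pairs }uv\text{ satisfy }xuv,\,yuv\in H. \tag{8}$$
Indeed, fix an edge $xyw\in H$. As $H$ is $F_5$-free, each such pair $uv$ contains $w$. So there are at most $|N(xw)|=o(d^2)$ of them.

**Step 1: reduction to a small set of vertices.** Let $R$ be a maximal subgraph of $J$ with maximum degree at most $k$. Let $Z$ be the set of vertices of degree $k$ in $R$. By maximality, every pair in $J\setminus R$ meets $Z$.

By (8), deleting $o(d^2)|R|$ edges from $H_\pi$ removes all $R$-conflicts. Lemma 3 and (7) give
$$(c-o(1))d^2|R|\le t-|H_\pi|\le b.$$
Since $|Z|\le2|R|/k\le2p|R|/\gamma$, we obtain
$$|R|=O\Big(\frac b{d^2}\Big),\qquad |Z|=O\Big(\frac b{nd}\Big)=o(n). \tag{9}$$

By Lemma 2(a), at most $|R|\cdot o(d^2)=o(b)$ edges of $G$ contain a pair of $R$. By Lemma 2(b), at most $|Z|\,(d|Z|+o(nd))=o(b)$ edges of $G$ contain two vertices of $Z$.

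Let $e$ be any other edge of $H$ with at least two vertices in $V_1$. Every pair in $e\cap V_1$ lies in $J\setminus R$ and so meets $Z$, but $|e\cap Z|\le1$. Hence $e=zyw$ with $z\in Z$, $y\in N_J(z)$ and $w\notin V_1$. For $z\in Z$, let $\beta(z)$ be the number of edges $zyw\in H$ with $y\in N_J(z)$ and $w\notin V_1$. It remains to prove that $\sum_{z\in Z}\beta(z)=o(b)$.

**Step 2: a double count.** Let $\ell(z)\le nd$ be the degree of $z$ in $H_\pi$, and let $j(z)\le n$ be its degree in $J$. We claim that
$$\sum_{z\in Z}\ell(z)j(z)=o(nb). \tag{10}$$

Call an edge $zuv\in H_\pi$ with $z\in Z$ *typical* if
$$|N(uv)\cap N_J(z)|\ge pj(z)-\eta d\qquad\text{and}\qquad|N(uv)\cap Z|\le p|Z|+\eta d+1.$$
The last bound is $o(d)$ by (9). Apply Lemma 2(c) with $U=N_J(z)$ and with $U=Z\setminus\{z\}$. It shows that all but $o(nd)$ of the $\ell(z)$ edges of $H_\pi$ at $z$ are typical.

Let $X$ be the number of pairs $(zuv,y)$ in which $zuv$ is typical and $y\in N(uv)\cap N_J(z)$. The first condition of typicality gives
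$$X\ge p\sum_{z\in Z}\ell(z)j(z)-|Z|\cdot o(nd^2).$$
In each such pair, $yuv\in G_\pi$. By (8), at most $|Z|\,n\cdot o(d^2)$ of the pairs have $yuv\in H$. By the second condition of typicality, each $yuv\in G_\pi\setminus H$ arises from only $o(d)$ pairs. So (7) gives
$$X\le|Z|\cdot o(nd^2)+o(db).$$
By (9), $|Z|nd^2=O(db)$. Comparing the two bounds on $X$ and dividing by $p=d/n$ proves (10).

**Step 3: conclusion.** Let $z\in Z$. Moving $z$ to $V_3$ loses $\ell(z)$ crossing edges of $H$ and gains every edge $zyw\in H$ with $y\in V_1$ and $w\in V_2$. By the choice of $\pi$, there are at most $\ell(z)$ such edges. The same argument applies with $V_2$ and $V_3$ exchanged, so $\beta(z)\le2\ell(z)$.

Lemma 2(b) also gives $\beta(z)\le d\,j(z)+o(nd)$. Multiplying the two bounds and using (9) and (10),
$$\sum_{z\in Z}\beta(z)^2\le2d\sum_{z\in Z}\ell(z)j(z)+|Z|\cdot o(n^2d^2)=o(ndb).$$
By the Cauchy–Schwarz inequality and (9),
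$$\Big(\sum_{z\in Z}\beta(z)\Big)^2\le|Z|\cdot o(ndb)=o(b^2).$$
This is the bound required at the end of Step 1. Hence $b=0$, and $H$ is tripartite. ∎
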